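\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Monotonicity of Free Entropy by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shlyakhtenko's theorem that free entropy increases
along the free central limit theorem, and of its extensions to summands with
different laws. The proof uses neither Fisher information nor a semicircular
perturbation. It rests on a formula expressing $e^{2\chi(X)}$ as an infimum of
variances of increasing functions of $X$.
\end{abstract}

\maketitle

\section{Introduction.}

For a bounded self-adjoint random variable $X$ with law $\mu_X$, Voiculescu's
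free entropy \cite{Voi93} and the corresponding entropy power are
\[
\chi(X)=\iint\log|s-t|\,d\mu_X(s)\,d\mu_X(t)+\frac34+\frac12\log2\pi,
\qquad N(X)=e^{2\chi(X)}.
\]
Artstein, Ball, Barthe and Naor \cite{ABBN04} showed that classical entropy
increases along the central limit theorem. Shlyakhtenko \cite{Shl07} proved the
free counterpart: freely independent variables $X_1,X_2,\ldots$ with a common
law satisfy
\begin{equation}\label{eq:main}
\chi\left(\frac{X_1+\cdots+X_n}{\sqrt n}\right)\le
\chi\left(\frac{X_1+\cdots+X_{n+1}}{\sqrt{n+1}}\right),\qquad n\ge1.
\end{equation}
He also obtained inequalities for summands with different laws. One of them
extends the free entropy power inequality of Szarek and Voiculescu \cite{SV96}
to many summands.

His proof first establishes an inequality for the free Fisher information. It
then integrates this along free Brownian motion, using Voiculescu's integral
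formula for $\chi$ \cite{Voi98}. Shorter routes to \eqref{eq:main} were found by
Dadoun and Youssef \cite{DY21}, through maximal correlation as in \cite{Cou16},
and by Shlyakhtenko and Tao \cite{ST22}, through compression by a free
projection. Both simplify the first step and keep the second. The paper
\cite{ST22} covers fractional convolution powers and tuples, which we do not
consider. It also contains a complex-analytic computation under additional
regularity assumptions, and a random matrix argument by Jekel. More recently,
Garza-Vargas, Srivastava and Stier \cite{GSS26} recovered \eqref{eq:main} as a
limit of inequalities for real-rooted polynomials, again obtained from Fisher
information and a heat flow.

In this note we prove \eqref{eq:main} directly from the double integral. Up to a
universal factor, $N(X)$ is the infimum of $\Var g(X)$ over increasing $g$ whose
difference quotient has geometric mean at least one. By Jensen's inequality,
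conditional expectation onto a free summand preserves this constraint. So a test
function for a sum gives a test function for each partial sum, and it remains
only to add up variances. Conjugate variables, free Brownian motion and the
integral formula are not needed, and neither is any property of the semicircle
law. From free probability we use only the expansion of a polynomial into
centered alternating products.

Several ingredients have earlier sources. Identity \eqref{eq:intertwine} below is
Voiculescu's coalgebra property of conditional expectation \cite{Voi00}, which
underlies Biane's subordination theorem \cite{Bia98}; it is applied to Stein
kernels in \cite{DY21}. Lemma \ref{lem:drop} is the free form of Hoeffding's
variance drop inequality (see \cite{ES81,MB07}), and versions of it appear in
\cite{ABBN04,Shl07,DY21}. We prove both here. Monotone changes of variables were
used for other free entropy inequalities by Ledoux and Popescu \cite{LP09}. The
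closest argument we know is Rioul's proof \cite{Rio17} of the classical entropy
power inequality, which also applies Jensen's inequality to the logarithm of a
derivative. He writes each summand as a function of a Gaussian and then rotates
the Gaussians. We change variables in the sum and take conditional expectations,
which allows the partial sums to overlap. This use of Lemma \ref{lem:variational}
together with Lemma \ref{lem:condexp} appears to be new.

Section \ref{sec:free} proves \eqref{eq:main} and all three theorems of
\cite{Shl07}, with no additional hypotheses. Section \ref{sec:classical} carries
the argument over to classical entropy.

\section{Monotonicity of Free Entropy.}\label{sec:free}

As in \cite{Shl07}, random variables are self-adjoint elements of a von Neumann
algebra $M$ with a faithful normal tracial state $\tau$. We write
$\Var X=\|X-\tau(X)\|_2^2$, and $E_Y$ for the trace-preserving conditional
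expectation onto $W^*(Y)$. Polynomials have real coefficients.

Given free variables $X_i$, a \emph{reduced word} is a product
$p_1(X_{i_1})\cdots p_k(X_{i_k})$, $k\ge1$, of polynomials of trace zero in which
neighboring indices differ. By the definition of freeness it has trace zero.
Every polynomial in the $X_i$ is a constant plus a linear combination of reduced
words: split each factor of a monomial into its trace and its centered part, and
induct on the length. Reduced words with different index sequences are
orthogonal \cite[Lecture 5]{NS06}.

For a $C^1$ function $g$ put
\[
\partial g(s,t)=\frac{g(s)-g(t)}{s-t},\qquad \partial g(s,s)=g'(s).
\]
Call $g$ \emph{admissible for $X$} if $\partial g>0$ on $(\supp\mu_X)^2$. In that
case let
\[
\Gamma_X(g)=\exp\iint\log\partial g\;d\mu_X\,d\mu_X
\]
be the geometric mean of $\partial g$. Since
$|g(s)-g(t)|=\partial g(s,t)\,|s-t|$, we have
\begin{equation}\label{eq:change}
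N(g(X))=\Gamma_X(g)^2\,N(X).
\end{equation}

\begin{lem}\label{lem:condexp}
Let $Y$ and $V$ be free, let $Z=Y+V$, and let $g$ be a polynomial. There is a
polynomial $h$ such that $E_Y\,g(Z)=h(Y)$ and
\begin{equation}\label{eq:intertwine}
(E_Y\otimes E_Y)\,\partial g(Z\otimes1,1\otimes Z)
=\partial h(Y\otimes1,1\otimes Y).
\end{equation}
If $g$ is admissible for $Z$, then $h$ is admissible for $Y$ and
$\Gamma_Y(h)\ge\Gamma_Z(g)$.
\end{lem}

\begin{proof}
We work with non-commuting indeterminates $y,v$, to be evaluated at $Y,V$. Call a
product
\[
p_0(y)\,q_1(v)\,p_1(y)\cdots q_k(v)\,p_k(y),\qquad k\ge1,
\]
\emph{mixed} if all factors, except possibly $p_0$ and $p_k$, have trace zero
when evaluated. Centering $p_0$ and $p_k$ shows that a mixed product has trace
zero. It stays mixed when multiplied by a polynomial in $y$, so its value is
annihilated by $E_Y$. The expansion into reduced words gives
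\begin{equation}\label{eq:expand}
g(y+v)=h(y)+(\text{a linear combination of mixed products}),
\end{equation}
and hence $E_Y\,g(Z)=h(Y)$.

Now apply to \eqref{eq:expand} the derivation $\partial_y$, which sends a
monomial $m$ to $\sum_{m=m_1ym_2}m_1\otimes m_2$. After evaluation, $g(y+v)$
yields $D=\partial g(Z\otimes1,1\otimes Z)$, and $h(y)$ yields the right side of
\eqref{eq:intertwine}. A mixed product yields a linear combination of tensors
\[
p_0q_1\cdots q_i\,y^a\otimes y^b\,q_{i+1}\cdots q_kp_k,\qquad 0\le i\le k.
\]
The left leg is mixed if $i>0$ and the right leg is mixed if $i<k$. Thus
$E_Y\otimes E_Y$ annihilates each of these tensors, which proves
\eqref{eq:intertwine}.

Suppose that $g$ is admissible, so that $D\ge\delta$ for some $\delta>0$. The map
$E_Y\otimes E_Y$ is a conditional expectation onto the commutative algebra
$L^\infty(\mu_Y\otimes\mu_Y)$. By \eqref{eq:intertwine}, $\partial h\ge\delta$
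almost everywhere, so $h$ is admissible by continuity. Apply $E_Y\otimes E_Y$ to
the inequality $\log D\le\log r-1+D/r$ and take the infimum over rational $r>0$.
This gives Jensen's inequality $(E_Y\otimes E_Y)\log D\le\log\partial h$. Taking
traces, we get $\log\Gamma_Z(g)\le\log\Gamma_Y(h)$.
\end{proof}

For the rest of this section $X_1,\ldots,X_{n+1}$ are free, $n\ge1$, and
\[
Z=\sum_{i=1}^{n+1}X_i,\qquad Y_j=\sum_{i\ne j}X_i.
\]

\begin{lem}\label{lem:drop}
For every polynomial $g$,
\[
\sum_{j=1}^{n+1}\Var\big(E_{Y_j}\,g(Z)\big)\le n\Var g(Z).
\]
\end{lem}

\begin{proof}
Expand $g(Z)-\tau(g(Z))=\sum_{S\ne\emptyset}U_S$, where $U_S$ collects the
reduced words whose set of indices is $S$. The $U_S$ are mutually orthogonal. If
$j\in S$, then $U_S$ is also orthogonal to all polynomials in $Y_j$. So the
$j$-th variance is at most $\sum_{S\not\ni j}\|U_S\|_2^2$. A nonempty set $S$
omits at most $n$ values of $j$.
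\end{proof}

Let $c$ be the supremum of $N(U)/\Var U$ over all compactly supported laws other
than point masses. It is finite, because Jensen's inequality gives
$\exp\iint\log(s-t)^2\,d\mu_U\,d\mu_U\le2\Var U$. Its value, which is $2\pi e$,
plays no role.

\begin{lem}\label{lem:variational}
For every random variable $X$,
\[
N(X)=c\,\inf\big\{\Var g(X):\ g\text{ a polynomial admissible for }X,\
\Gamma_X(g)\ge1\big\}.
\]
\end{lem}

\begin{proof}
Denote the infimum by $m$. For each competing $g$, \eqref{eq:change} gives
$N(X)\le N(g(X))\le c\Var g(X)$. Hence $N(X)\le cm$.

For the converse we may assume $m>0$. Rescaling $g$ shows that
\begin{equation}\label{eq:test}
m\,\Gamma_X(g)^2\le\Var g(X)
\end{equation}
for all admissible polynomials. This extends to all $C^1$ functions with $g'>0$,
by uniform approximation of $g'$ on an interval containing $\supp\mu_X$. It
follows that $\mu_X$ has no atoms. Indeed, for $g(x)=x+\arctan(k(x-a))$ the
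variance stays bounded as $k\to\infty$, while
$\log\Gamma_X(g)\ge\mu_X(\{a\})^2\log(1+k)$.

Since $\mu_X$ has no atoms, any compactly supported law is the law of $T(X)$ for
some bounded nondecreasing $T$. (Compose its quantile function with the
distribution function of $X$.) Fix $\varepsilon>0$ and let
$g(x)=T(x)+\varepsilon x$. The mollifications $g_k$ of $g$ satisfy
$\partial g_k\ge\varepsilon$ and converge to $g$, locally boundedly, outside a
countable set. By Fatou's lemma, \eqref{eq:test} passes from $g_k$ to $g$; here
the diagonal is a null set, so $\Gamma_X(g)$ makes sense. In particular
$\log\partial g$ is integrable, and \eqref{eq:change} holds for $g$. As
$|T(s)-T(t)|\le|g(s)-g(t)|$, we obtain
\[
m\,N(T(X))\le m\,N(g(X))\le N(X)\Var\big(T(X)+\varepsilon X\big).
\]
Let $\varepsilon\to0$, divide by $\Var T(X)$, and take the supremum over the law
of $T(X)$. The result is $cm\le N(X)$.
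\end{proof}

The entropy power inequality for many summands \cite[Theorem 3]{Shl07} now
follows.

\begin{thm}\label{thm:epi}
If $X_1,\ldots,X_{n+1}$ are free, then
\[
\sum_{j=1}^{n+1}N\Big(\sum_{i\ne j}X_i\Big)\le n\,N\Big(\sum_{i=1}^{n+1}X_i\Big).
\]
\end{thm}

\begin{proof}
Let $g$ be a polynomial admissible for $Z$ with $\Gamma_Z(g)\ge1$. Lemma
\ref{lem:condexp}, applied to $Z=Y_j+X_j$, gives $E_{Y_j}\,g(Z)=h_j(Y_j)$ with
$h_j$ admissible and $\Gamma_{Y_j}(h_j)\ge1$. By Lemmas \ref{lem:variational} and
\ref{lem:drop},
\[
\sum_jN(Y_j)\le c\sum_j\Var h_j(Y_j)\le n\,c\Var g(Z).
\]
By Lemma \ref{lem:variational}, the infimum of the right side over $g$ is
$nN(Z)$.
\end{proof}

\begin{cor}
Inequality \eqref{eq:main} holds whenever $X_1,\ldots,X_{n+1}$ are free and have
the same law.
\end{cor}

\begin{proof}
All the $Y_j$ have the same law, so $N(Y_{n+1})/n\le N(Z)/(n+1)$. Since
$N(aX)=a^2N(X)$, this is \eqref{eq:main}.
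\end{proof}

Next comes the weighted form \cite[Theorem 2]{Shl07}.

\begin{thm}\label{thm:weighted}
If $X_1,\ldots,X_{n+1}$ are free and $a_1,\ldots,a_{n+1}$ are real numbers with
$\sum a_i^2=1$, then
\[
\chi\Big(\sum_{i=1}^{n+1}a_iX_i\Big)\ge\sum_{j=1}^{n+1}\frac{1-a_j^2}{n}\,
\chi\bigg(\frac1{\sqrt{1-a_j^2}}\sum_{i\ne j}a_iX_i\bigg),
\]
where a term with $a_j^2=1$ is omitted.
\end{thm}

\begin{proof}
Let $R_j$ be the $j$-th normalized sum on the right. The weights
$\lambda_j=(1-a_j^2)/n$ add up to $1$. Theorem \ref{thm:epi} for the variables
$a_iX_i$ and the arithmetic--geometric mean inequality give
\[
N\Big(\sum_ia_iX_i\Big)\ge\sum_j\lambda_jN(R_j)\ge\prod_jN(R_j)^{\lambda_j}.
\]
Take logarithms.
\end{proof}

Although we have not needed it, the Stam inequality for many summands
\cite[Theorem 1]{Shl07} has the same proof, with the arithmetic mean
$A_X(g)=\iint\partial g\,d\mu_X\,d\mu_X$ in place of the geometric mean. Recall
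that the free Fisher information is $\Phi(X)=\|J\|_2^2$, where
$J\in L^2(W^*(X))$ satisfies $\tau(Jg(X))=A_X(g)$ for all polynomials $g$. If
there is no such $J$, then $\Phi(X)=\infty$.

\begin{thm}\label{thm:stam}
If $X_1,\ldots,X_{n+1}$ are free, then
\[
\sum_{j=1}^{n+1}\Phi\Big(\sum_{i\ne j}X_i\Big)^{-1}\le
n\,\Phi\Big(\sum_{i=1}^{n+1}X_i\Big)^{-1}.
\]
\end{thm}

\begin{proof}
The functional $A_X$ vanishes on constants, so the Riesz representation theorem
gives
\[
\Phi(X)^{-1}=\inf\{\Var g(X):\ g\text{ a polynomial},\ A_X(g)=1\}.
\]
(For the classical version of this formula see \cite{Hub81}.) Let $A_Z(g)=1$ and
take $h_j$ from Lemma \ref{lem:condexp}. The trace of \eqref{eq:intertwine} shows
that $A_{Y_j}(h_j)=1$. Hence
$\sum_j\Phi(Y_j)^{-1}\le\sum_j\Var h_j(Y_j)\le n\Var g(Z)$ by Lemma
\ref{lem:drop}. Take the infimum over $g$.
\end{proof}

\section{Remarks on Classical Entropy.}\label{sec:classical}

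For independent variables the ordinary derivative replaces $\partial$, and
\eqref{eq:intertwine} becomes differentiation under the expectation sign. One can
then use a single test function, the one that makes the sum Gaussian. Write $H$
for differential entropy, with $H=-\infty$ for laws without a density.

\begin{lem}\label{lem:classical}
Let $Y$ and $V$ be independent and square integrable, with $H(Y)>-\infty$. Let
$Z=Y+V$, and let $g$ be the nondecreasing map for which $g(Z)$ is standard
Gaussian. Then
\[
e^{2H(Y)}\le e^{2H(Z)}\,\Var\Ex[\,g(Z)\mid Y\,].
\]
\end{lem}

\begin{proof}
Let $\varphi_w$ be the centered Gaussian density of variance $w$. The variables
$Y$ and $Z$ have densities $q$ and $p$, and $H(Z)\ge H(Y)$ is finite. On the
interior of the convex hull of the support of $Z$, the map $g$ is locally
absolutely continuous and $g'=p/\varphi_1(g)$ almost everywhere. Therefore
\[
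\Ex\log g'(Z)=\tfrac12\log2\pi e-H(Z).
\]
Put $h(y)=\Ex\,g(y+V)$. This is defined and finite at almost every value of $Y$.
By monotonicity it is then finite on the whole interior $I$ of the convex hull of
the support of $Y$. Tonelli's theorem shows that $h$ is locally absolutely
continuous on $I$, with $h'(y)=\Ex\,g'(y+V)$ almost everywhere. By Jensen's
inequality, $\Ex\log h'(Y)\ge\Ex\log g'(Z)$.

In particular, the centered variable $h(Y)$ has variance $w>0$. A second
application of Jensen's inequality gives
\[
H(Y)+\Ex\log h'(Y)-\tfrac12\log2\pi ew
=\Ex\log\frac{\varphi_w(h(Y))\,h'(Y)}{q(Y)}
\le\log\int_I\varphi_w(h)\,h'\le0.
\]
Combining these estimates, we find $H(Y)-H(Z)\le\frac12\log w$.
\end{proof}

Now let $X_1,\ldots,X_{n+1}$ be independent and square integrable, and define $Z$
and $Y_j$ as before. The proof of Lemma \ref{lem:drop}, with the Hoeffding
decomposition \cite{ES81} in place of reduced words, gives
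$\sum_j\Var\Ex[\,g(Z)\mid Y_j\,]\le n\Var g(Z)=n$. Summing Lemma
\ref{lem:classical} over those $j$ with $H(Y_j)>-\infty$, we obtain
\[
\sum_{j=1}^{n+1}e^{2H(Y_j)}\le n\,e^{2H(Z)}.
\]
This is the entropy power inequality of \cite{ABBN04}. For identically
distributed summands it is the monotonicity of classical entropy.

\end{document}
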